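\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\II}{\mathcal I}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\LI}{\operatorname{LI}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\oV}{\overline V}

\title{\bf Causal and Busemann boundaries: necessary and sufficient conditions for the double cone structure}
\author{Claude}
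\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flores, Herrera and S\'anchez proved that the c-completion of a standard stationary spacetime $V=\R\times M$ consists of two cones glued along the S-relation, under three hypotheses on the Finsler manifold $M$. We replace these hypotheses by necessary and sufficient conditions. The criterion for the gluing is valid in every strongly causal spacetime. In the stationary case it becomes a Heine--Borel property of $M$, and in the static case it says that the Cauchy completion is locally compact.

We also study the Busemann completion $M_B$, which is the base of the cones, with no hypothesis at all. It is always compact. On the other hand, the Busemann completion of any Finsler manifold is the Busemann boundary of a complete Riemannian surface, and there is such a surface for which $M_B$ is not first countable and the limit operator has no countable order. This settles a question left open by those authors.
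\end{abstract}

\tableofcontents

\section{Introduction}

The causal boundary, or c-boundary, goes back to Geroch, Kronheimer and Penrose \cite{GKP}. A strongly causal spacetime $V$ has a future completion $\hat V$ and a past completion $\check V$, and the old difficulty of the subject is how to put them together. Budic and Sachs \cite{BS} and Szabados \cite{Sz} proposed identifications. The present definition \cite{MR,FHS0} takes instead a set $\oV$ of pairs, with the chronological topology. The completion is called \emph{simple} when the pairs and their convergence are determined by either component; then $\oV$ is just a quotient of $\hat V\sqcup\check V$.

For static spacetimes these objects were computed in \cite{FH,AF}. The general standard stationary case $V=\R\times M$ is the subject of the memoir \cite{FHS} by Flores, Herrera and S\'anchez. There $M$ carries a non-symmetric distance $d$, with Cauchy, Busemann and Gromov completions $M_C^\pm$, $M_B^\pm$, $M_G^\pm$. The symmetrized distance $d^s$ has completion $M_C^s$. The topological part of their main result \cite[Th.~1.2(3), 6.26, 6.27]{FHS} consists of two sufficient conditions:
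\begin{itemize}
\item[(A)] if $M_B^\pm$ are Hausdorff, the partial completions and boundaries are cones over $M_B^\pm$ and $\partial_B^\pm M$;
\item[(B)] if $M_C^s$ is locally compact and the extension $d_Q$ of $d$ to $M_C^+$ is a generalized distance, then $\oV$ is simple.
\end{itemize}
About $M_B^+$ in general, they proved that it is $T_1$ and sequentially compact. They left open whether it can fail to be first countable \cite[Rem.~5.33]{FHS}.

Later work has computed other families of c-boundaries \cite{AFH} and has introduced a transfinite order for limit operators \cite{FHS2}. Costa e Silva, Flores and Herrera \cite{CFH} and M\"uller \cite{Mu} compared the chronological topology of $\hat V$ with a metrizable one that goes back to Beem \cite{Be}; the two agree exactly when the former is Hausdorff. We know of no characterization of simplicity in the literature, and of no answer to the question above. We provide both, as follows. Section \ref{s2} fixes the notation and recalls the convergence of past and future sets.

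\smallskip
\emph{Section \ref{s3}.} We follow the pasts and the futures of a sequence of events simultaneously. This yields a two-sided analogue of the Gromov completion, and comparing it with $\oV$ decides simplicity. No symmetry of $V$ is needed.

\begin{theorem}\label{tA}
For a strongly causal spacetime $V$, the following are equivalent:
\begin{itemize}
\item[(a)] $\oV$ is simple.
\item[(b)] $\oV$ is simple as a point set and its natural bijection with $(\hat V\sqcup\check V)/\!\sim_S$ is a homeomorphism.
\item[(c)] Whenever $I^-(p_n)\to A$ and $I^+(p_n)\to B$ with $A,B$ non-empty, $(A,B)\in\oV$.
\item[(d)] Every IP $P$ with $\up P\ne\emptyset$ is S-related to $\up P$, the dual statement holds, and every sequence in a diamond $I^+(p)\cap I^-(q)$ has a subsequence which converges in $\oV$.
\end{itemize}
Moreover, $\oV$ is simple with $\hat V,\check V$ Hausdorff if and only if (c) holds for all limits $(A,B)\ne(\emptyset,\emptyset)$. In that case $\oV$ is locally compact and metrizable.
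\end{theorem}

\emph{Section \ref{s4}.} In the stationary case, condition (c) can be read in $M$. For $x\in M$ put
\[
\Theta_x(y,z)=d(y,x)+d(x,z),\qquad y,z\in M,
\]
and define $\Theta_x$ for $x\in M_C^\pm$ as the limit, with values in $[0,\infty]$, along a Cauchy sequence representing $x$. The relevant Heine--Borel property is:
\begin{itemize}
\item[(HB)] every $d^s$-bounded sequence in $M$ has a subsequence $\{x_n\}$ such that, pointwise, $\Theta_{x_n}\to\Theta_{x^+}=\Theta_{x^-}$ for some $x^+\in M_C^+$ and $x^-\in M_C^-$.
\end{itemize}
The \emph{canonical maps} from $\hat V$ to the cone over $M_B^+$ are $\pi^+_{x_0}(b)=(b(x_0),[b])$, for $x_0\in M$. A metric space is \emph{proper} if its closed balls are compact.

\begin{theorem}\label{tB}
Let $V=\R\times M$ be a standard (conformally) stationary spacetime.
\begin{enumerate}
\item \emph{Cones.} The canonical maps are all homeomorphisms of $\hat V$ onto the cone over $M_B^+$ if and only if $M_B^+$ is Hausdorff. They are all homeomorphisms of $\hat\partial V$ onto the cone over $\partial_B^+M$ if and only if $\partial_B^+M$ is Hausdorff. The same holds for the past.

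\item \emph{Gluing of the completions.} $\oV$ is simple (equivalently, it is the quotient space $(\hat V\sqcup\check V)/\!\sim_S$) if and only if (HB) holds. In particular:
\begin{itemize}
\item[(2A)] $(M_C^s,d^s)$ is proper if and only if $\oV$ is simple and $M$ has forward (or backward) evenly pairing boundary;
\item[(2B)] if $V$ is standard static, $\oV$ is simple if and only if $M_C$ is locally compact.
\end{itemize}

\item \emph{Gluing of the boundaries.} $\partial V$ is the quotient space $(\hat\partial V\sqcup\check\partial V)/\!\sim_S$ if and only if the S-relation is the graph of a homeomorphism between open subsets of $\hat\partial V$ and $\check\partial V$.
\end{enumerate}
Thus $\oV$ is the quotient of the two canonical cones if and only if (HB) holds and $M_B^\pm$ are Hausdorff, and then $\oV$ is locally compact and metrizable.
\end{theorem}

The hypotheses of (B) imply that $(M_C^s,d^s)$ is proper, but not conversely (Remark \ref{rold}). Properness, in turn, is strictly stronger than (HB): the double cone structure can hold when no S-related pair of the boundary comes from $M_C^s$ (Example \ref{ecyl}).

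\smallskip
\emph{Section \ref{s5}.} It remains to ask what can be said about the base of the cones without any hypothesis. One positive property survives, and the others fail already for complete surfaces.

\begin{theorem}\label{tC}
\begin{enumerate}
\item For every Finsler manifold $M$, the spaces $M_B^\pm$ and $\partial_B^\pm M$ are compact.
\item For every Finsler manifold $N$ and every $k\ge2$ there is a complete Riemannian $k$-manifold $M$ such that $\partial_BM$ is homeomorphic to $N_B^+$.
\item For every $k\ge 2$ there is a complete Riemannian $k$-manifold $M$ such that none of $\partial_BM$, $M_B$, $B(M)$ is first countable. Moreover, for every countable ordinal $\alpha$, some sequence in $B(M)$ has a limit which is not reached by $\alpha$ iterations of the limit operator $\hat L$.
\end{enumerate}
\end{theorem}

Compactness in item 1 refers to open covers; the sequential version is in \cite{FH} and \cite[Th.~5.28]{FHS}. The iterates of any limit operator stabilize at $\omega_1$, so the bound in item 3 is the worst possible. The spacetime $\R\times M$ over this manifold is static and globally hyperbolic.

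\section{Preliminaries}\label{s2}

\subsection{Spacetimes and c-completions}

Our terminology is that of \cite[Sect.~2]{FHS}, and results of that memoir are numbered as in its arXiv version. Spacetimes are strongly causal, and time-dual statements are used without comment.

Let $\PP$ be the set of past sets $A=I^-[A]$, including $\emptyset$, and $\FF$ the set of future sets. The IPs are the non-empty past sets which are directed by $\ll$. Equivalently, they are the sets $\bigcup_nI^-(p_n)$ generated by chains $p_1\ll p_2\ll\cdots$ \cite{GKP,Ha}. They form $\hat V$, and those which are not of the form $I^-(p)$ form $\hat\partial V$. We write $\Max(A)$ for the set of maximal IPs contained in $A\in\PP$, and similarly for IFs and future sets. The common future of $A$ is $\up A=I^+[\{q: a\ll q\ \text{for all } a\in A\}]$.

An IP $P$ and an IF $F$ are S-related, or \emph{partners}, if $F\in\Max(\up P)$ and $P\in\Max(\dn F)$. The c-completion $\oV$ consists of these pairs $(P,F)$, and of the pairs $(P,\emptyset)$, $(\emptyset,F)$ whose non-empty member has no partner. An event $p$ is the pair $(I^-(p),I^+(p))$; these two sets are partners and have no others \cite{Sz}. The boundary $\partial V=\oV\setminus V$ is closed in the topology described next \cite[Th.~3.27]{FHS0}.

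With $\LI,\LS$ the inferior and superior limits of sets, $\hat L(\{P_n\})$ consists of the IPs contained in $\LI(P_n)$ which are maximal in $\LS(P_n)$. The operator $\check L$ is its dual. A pair $(P,F)\in\oV$ lies in $L(\{(P_n,F_n)\})$ if
\[
P\in\hat L(\{P_n\})\ \text{ unless } P=\emptyset,\qquad F\in\check L(\{F_n\})\ \text{ unless } F=\emptyset .
\]
A set is closed in the chronological (chr.)\ topology of $\hat V$, $\check V$ or $\oV$ if it contains the corresponding limits of all its sequences. These limits persist under passage to subsequences, and they are limits in the topological sense.

The completion is \emph{simple as a point set} if no IP or IF has two partners. Then there are natural maps $\hat\iota:\hat V\to\oV$ and $\check\iota:\check V\to\oV$, which identify $\oV$ with the set $(\hat V\sqcup\check V)/\!\sim_S$. It is \emph{simple} if, in addition, either of $P\in\hat L(\{P_n\})$ and $F\in\check L(\{F_n\})$ implies $(P,F)\in L(\{(P_n,F_n)\})$.

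\subsection{Limits of past and future sets}

For past sets, write $A_n\to A$ if $A\subset\LI(A_n)$ and $I^-[\LS(A_n)]\subset A$. Arrows between sets refer to this convergence, or to its dual, unless another space is named. The next lemma is essentially known \cite{Be,FH,CFH,Mu}; we prove it in the form we need.

\begin{lemma}\label{lP}
\begin{enumerate}
\item This is the convergence of a compact metrizable topology on $\PP$.
\item Every IP contained in $A\in\PP$ lies in a member of $\Max(A)$, and $A=\bigcup\Max(A)$. If $P_n\to A$, then $\hat L(\{P_n\})=\Max(A)$.
\item $C\subset\hat V$ is chr.\ closed if and only if $\Max(A)\subset C$ for all $A$ in the closure of $C$ in $\PP$.
\item A chr.\ closed set $Z\subset\hat V$ is Hausdorff if and only if $Z\cup\{\emptyset\}$ is closed in $\PP$. In that case the two topologies agree on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix a countable dense set $D\subset V$. Any sequence has a subsequence along which each point of $D$ is eventually inside or eventually outside $A_n$. If $p\ll q\in\LS(A_n)$, a point of $D$ between $p$ and $q$ lies in $\LI(A_n)$. Hence the subsequence converges to $I^-[\LI(A_n)]$.

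Let $\mu$ be a finite measure equivalent to the volume. Distinct past sets differ by a set with interior points, so $\mu(A\triangle A')$ is a distance on $\PP$. If $A_n\to A$, the indicator functions converge outside the boundary of $A$, which is a null set; thus $\mu(A_n\triangle A)\to0$. The converse follows by extracting convergent subsequences.

2. The union of a totally ordered family of IPs is a directed past set, so Zorn's lemma applies. Each point of $A$ lies in some $I^-(a)\subset A$. If $P_n\to A$, an IP is contained in $\LS(P_n)$ if and only if it is contained in $A$, and then it is contained in $\LI(P_n)$.

3. This follows from 1 and 2.

4. If $A\neq\emptyset$ is in the closure of $Z$, the members of $\Max(A)$ are chr.\ limits in $Z$ of a single sequence. If $Z$ is Hausdorff there is only one of them, and $A\in Z$. Conversely, if $Z\cup\{\emptyset\}$ is closed, item 3 shows that both topologies have the same closed subsets of $Z$.
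\end{proof}

Let $\KK$ be the closure of $\{(I^-(p),I^+(p)):p\in V\}$ in $\PP\times\FF$. It is compact and metrizable. Condition (c) of Theorem \ref{tA} says that the elements of $\KK$ with two non-empty components belong to $\oV$.

\begin{lemma}\label{lK}
\begin{enumerate}
\item If $(A,B)$ is a limit in $\PP\times\FF$ of points of $\oV$, then $B\subset\up A$ and $A\subset\dn B$.
\item If the chain $\{p_n\}$ generates $P$, then $(I^-(p_n),I^+(p_n))\to(P,\up P)$. So $(P,\up P)\in\KK$.
\item If $P$ is an IP and $F\in\Max(\up P)$, then $F$ has a partner $P'\supset P$.
\item If $(P_n,F_n)$ converges to $(P,F)$ in $\oV$, then $P\subset\LI(P_n)$ and $F\subset\LI(F_n)$. The analogous statements hold in $\hat V$ and $\check V$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The property ``$a\ll b$ for all $a\in A$, $b\in B$'' holds on $\oV$ and passes to limits.

2. The sets $I^-(p_n)$ increase to $P$, and the sets $I^+(p_n)$ decrease to $\{q:P\subset I^-(q)\}$.

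3. Choose $P'\in\Max(\dn F)$ containing $P$. Then $F\subset\up P'\subset\up P$, so $F$ is maximal in $\up P'$.

4. For $z\in V$, the set $\{(P,F):z\notin P\}$ is closed by the definition of $L$.
\end{proof}

\section{Simple c-completions}\label{s3}

\subsection{Consequences of condition (c)}

\begin{lemma}\label{lhull}
Assume (c). If $P$ is an IP with $\up P\ne\emptyset$, then $\up P$ is its unique partner. Consequently, $\oV$ is simple as a point set, it consists of the pairs $(P,\up P)$ and $(\dn F,F)$, it is contained in $\KK$, and
\begin{equation}\label{erefl}
\up I^-(p)=I^+(p),\qquad \dn I^+(p)=I^-(p)\qquad\text{for all } p\in V.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lK}(2) and (c), $\up P$ is a partner of $P$. In particular it is an IF, so it is the only member of $\Max(\up P)$. The rest follows, since an IP with $\up P=\emptyset$ has no partner.
\end{proof}

Condition (c) concerns only sequences which stay in a diamond. The main point is that it also controls the sequences which leave every diamond.

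\begin{lemma}\label{lkey}
Assume (c). If $(A,B)\in\KK$ and $P\in\Max(A)$, then $\up P\subset B$.
\end{lemma}

\begin{proof}
Write $(A,B)=\lim(I^-(q_n),I^+(q_n))$ and suppose that $z'\in\up P\setminus B$. Choose $z\in\up P$ with $z\ll z'$. Then $z\notin\LS(I^+(q_n))$, that is, $q_n\notin I^-(z)$ for large $n$. Let $\{p_n\}$ be a chain generating $P$. Since $P\subset A$, we may pass to a subsequence of $\{q_n\}$ so that $p_n\ll q_n$ for all $n$.

A timelike curve from $p_n$ to $q_n$ starts in $I^-(z)$ and ends outside it. So it contains a point $r_n$ of the boundary of $I^-(z)$. Up to a subsequence, $(I^-(r_n),I^+(r_n))$ converges to some $(A',B')\in\KK$. From $I^-(p_n)\subset I^-(r_n)\subset I^-(q_n)$ we get
\[
P\subset A'\subset A .
\]
As $I^-(r_n)\subset I^-(z)$, equation \eqref{erefl} gives $I^+(z)\subset\up I^-(r_n)=I^+(r_n)$. Thus $B'\neq\emptyset$. On the other hand $z\notin I^+(r_n)$ for all $n$, so $z\notin B'$.

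By (c), $A'$ is an IP, and the maximality of $P$ forces $A'=P$. Lemma \ref{lhull} now gives $B'=\up P\ni z$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{tA}}

$(a)\Rightarrow(b)$. This is \cite[Prop.~2.5(2)]{FHS}.

\smallskip
$(b)\Rightarrow(c)$. Under (b), the maps $\hat\iota$ and $\check\iota$ are continuous. We first show that an IP $P$ with $\up P\neq\emptyset$ has $\up P$ as a partner. Let $\{p_n\}$ generate $P$, take $F\in\Max(\up P)$, and let $P'\supset P$ be a partner of $F$. By Lemmas \ref{lP}(2) and \ref{lK}(2), $I^+(p_n)$ converges to $F$ in $\check V$. So $p_n$ converges to $\check\iota(F)=(P',F)$ in $\oV$, and Lemma \ref{lK}(4) gives $P'\subset P$. Thus every member of $\Max(\up P)$ is a partner of $P$. There is only one, and it equals $\up P$.

Now let $(A,B)=\lim(I^-(q_n),I^+(q_n))$ with $A,B$ non-empty, and take $P\in\Max(A)$. We have $\emptyset\ne B\subset\up A\subset\up P$. Therefore $q_n$ converges to $\hat\iota(P)=(P,\up P)$ in $\oV$, and Lemma \ref{lK}(4) gives $\up P\subset B$. So $B=\up P$ is a partner of every $P\in\Max(A)$. Again there is only one such $P$, and $(A,B)=(P,\up P)\in\oV$.

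\smallskip
$(c)\Rightarrow(a)$. By Lemma \ref{lhull}, $\oV$ is simple as a point set. Let $(P,F)\in\oV$ have non-empty components, so that $F=\up P$. Suppose that $P\in\hat L(\{P_n\})$ for a sequence $(P_n,F_n)\in\oV\subset\KK$. If $(A,B)$ is the limit in $\KK$ of a subsequence, then $P\in\Max(A)$. By Lemmas \ref{lkey} and \ref{lK}(1),
\[
F=\up P\subset B\subset\up A\subset\up P .
\]
Hence $B=F$. By compactness $F_n\to F$, and so $F\in\check L(\{F_n\})$. For pairs with an empty component there is nothing to prove.

\smallskip
$(c)\Rightarrow(d)$. The first part is Lemma \ref{lhull}. A sequence in $I^+(p)\cap I^-(q)$ has a subsequence converging in $\KK$ to a pair $(A,B)$ with $A\supset I^-(p)$ and $B\supset I^+(q)$. This pair lies in $\oV$, and it is an $L$-limit of the subsequence.

\smallskip
$(d)\Rightarrow(c)$. Let $(A,B)=\lim(I^-(q_n),I^+(q_n))$, with $a\in A$ and $b\in B$. Eventually $a\ll q_n\ll b$, so a subsequence converges to some $(P,F)\in\oV$. By Lemma \ref{lK}(4), $P\subset A$ and $F\subset B$. Assume, say, $P\ne\emptyset$. Then $\up P\supset B\neq\emptyset$, so (d) gives $F=\up P$, and hence $F=B$. Now $F\ne\emptyset$, and dually $P=A$.

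\smallskip
For the last assertion, suppose that $\KK_0:=\KK\setminus\{(\emptyset,\emptyset)\}\subset\oV$. Then (c) holds and $\oV=\KK_0$. Projecting the compact set $\KK$ we see that $\hat V\cup\{\emptyset\}$ is closed in $\PP$. So $\hat V$, and likewise $\check V$, is Hausdorff. If a sequence in $\oV$ converges in $\KK$ to $(A,B)$, its only $L$-limit is $(A,B)$ when this pair is in $\KK_0$, and it has none otherwise. Thus $\oV$ has the topology of the open subset $\KK_0$ of $\KK$, which is locally compact and metrizable.

Conversely, let $\oV$ be simple with $\hat V,\check V$ Hausdorff, and let $(A,\emptyset)\in\KK_0$. By Lemma \ref{lP}(4), $A$ is an IP, and by Lemma \ref{lkey}, $\up A=\emptyset$. So $(A,\emptyset)\in\oV$. The pairs $(\emptyset,B)$ are dual, and the others are covered by (c). \qed

\begin{remark}
Equation \eqref{erefl} says that $V$ is reflecting. So a spacetime with simple c-completion is causally continuous. Lemma \ref{lhull} also shows that its S-relation reduces to the pairing of Budic and Sachs \cite{BS}, namely $F=\up P$ and $P=\dn F$. Condition (d) can be regarded as global hyperbolicity of the completion.
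\end{remark}

\section{The standard stationary case}\label{s4}

\subsection{Past sets as functions}

Let $V=\R\times M$ carry the metric $-dt^2+\omega\otimes dt+dt\otimes\omega+g_0$, where $g_0$ is a Riemannian metric and $\omega$ is a 1-form on $M$. Let $d$ be the distance of the Finsler metric $F^+=\sqrt{g_0+\omega^2}+\omega$, and $d^s(x,y)=\frac12(d(x,y)+d(y,x))$. We recall the following from \cite[Sects.~5.2, 6.1--6.3]{FHS}.

One has $(t,x)\ll(s,y)$ if and only if $d(x,y)<s-t$. The past and future sets are $P(f)=\{t<f(x)\}$ and $F(f)=\{t>f(x)\}$, where $f\equiv\pm\infty$ or $f(y)-f(x)\le d(x,y)$ for all $x,y$. Convergence in $\PP$ and $\FF$ is then pointwise convergence of $f$. The IPs are $i^+=V$ and the sets $P(b)$, where $b$ ranges over the set $B^+(M)$ of finite Busemann functions
\[
b_c=\lim_{t\nearrow\Omega}\big(t-d(\cdot,c(t))\big),\qquad c:[\alpha,\Omega)\to M,\quad F^+(\dot c)<1 .
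\]
We identify $f$ with $P(f)$, and write $\Max(f)$ accordingly. The Busemann completion is $M_B^+=B^+(M)/\R$ with the quotient of the chr.\ topology. As a set it lies in the Gromov completion $M_G^+$, which is compact and metrizable for pointwise convergence modulo constants \cite[Th.~5.9]{FHS}. The boundaries $\partial_B^+M=M_B^+\setminus M$ and $\hat\partial V$ are closed in $M_B^+$ and $\hat V$ \cite[Cor.~5.25]{FHS}.

All this applies to an arbitrary Finsler manifold, with $\ll$ defined on $\R\times M$ by the formula above. Lemma \ref{lP} holds there with the same proof, item 1 being the Arzel\`a--Ascoli theorem.

Finally, by \cite[Lemma~6.11]{FHS} the pairs $(P,\up P)$ with $P$ an IP and $\up P\ne\emptyset$ are exactly
\begin{equation}\label{epair}
\big(P(\Omega-d(\cdot,x^+)),\ F(\Omega+d(x^+,\cdot))\big),\qquad \Omega\in\R,\quad x^+\in M_C^+,\quad d(x^+,\cdot)<\infty .
\end{equation}
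The manifold has \emph{forward evenly pairing boundary} if every such $x^+$ belongs to $M_C^s$.

\subsection{Compactness and cones}

\begin{proposition}\label{pcomp}
For every Finsler manifold, $M_B^+$ and $\partial_B^+M$ are compact.
\end{proposition}

\begin{proof}
Let $\{C_i\}$ be a family of closed subsets of $M_B^+$ with the finite intersection property. Their closures in the compact space $M_G^+$ have a common point $[f]$. For each $i$, the function $f$ is a pointwise limit of functions whose classes lie in $C_i$. By Lemma \ref{lP}, the set $\Max(f)$ is non-empty and projects into every $C_i$. So $M_B^+$ is compact, and so is its closed subset $\partial_B^+M$.
\end{proof}

The cone over $T$ is $(-\infty,\infty]\times T$ with $\{\infty\}\times T$ collapsed to a point, the apex; for $T=\emptyset$ it is the apex alone. The maps $\pi^+_{x_0}$ send $i^+$ to the apex.

\begin{proposition}\label{pcone}
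Let $(Z,T)$ be either $(\hat V,M_B^+)$ or $(\hat\partial V,\partial_B^+M)$. The following are equivalent:
(i) $T$ is Hausdorff;
(ii) $T$ is closed in $M_G^+$;
(iii) for every $x_0$, $\pi^+_{x_0}$ is a homeomorphism of $Z$ onto the cone over $T$.
\end{proposition}

\begin{proof}
$(i)\Rightarrow(ii)$. Let $f$ be a finite pointwise limit of functions $b_n\in Z$. The members of $\Max(f)$ lie in $Z$, and their classes are limits of $[b_n]$. Distinct members are incomparable, so their classes are distinct. By (i) there is only one member, and $f\in Z$.

$(ii)\Rightarrow(iii)$. By Lemma \ref{lP}(4), $Z$ has the pointwise topology. Hence $T$ has the Gromov topology, and $\pi_{x_0}^+$ is a homeomorphism away from the apex. The sets $\{b:b(x_0)>k\}$ form a neighborhood basis at $i^+$. Their images form one at the apex, because $T$ is compact.

$(iii)\Rightarrow(i)$. All the evaluations $b\mapsto b(x_0)$ are continuous on $Z\setminus\{i^+\}$, so there the chr.\ topology is finer than the pointwise one. It is always coarser, by Lemma \ref{lP}(3). Thus $T$ has the Gromov topology.
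\end{proof}

The boundary $\partial_BM$ can be Hausdorff when $M_B$ is not \cite[Rem.~5.41]{FHS}. So the criterion for $\hat\partial V$ is strictly weaker than the hypothesis in (A).

\subsection{Gluing the two cones}

\begin{proposition}\label{pHB}
Condition (c) of Theorem \ref{tA} is equivalent to (HB).
\end{proposition}

\begin{proof}
The past and future of $p_n=(t_n,x_n)$ correspond to the functions
\[
f_n=t_n-d(\cdot,x_n)\ \le\ g_n=t_n+d(x_n,\cdot).
\]
Suppose that they converge to non-empty sets $A=P(f)$ and $B=F(g)$. Then $f$ and $g$ are finite, and
\[
\Theta(y,z):=\lim_n\Theta_{x_n}(y,z)=g(z)-f(y).
\]
In particular $\{x_n\}$ is $d^s$-bounded. Conversely, given a $d^s$-bounded sequence and a point $o\in M$, the choice $t_n=d(o,x_n)$ produces such a limit along a subsequence.

The function $\Theta$ determines $(f,g)$ up to a common additive constant. So, by \eqref{epair}, $\Theta=\Theta_{x^+}$ for some $x^+\in M_C^+$ if and only if $A$ is an IP and $B=\up A$. Dually, $\Theta=\Theta_{x^-}$ for some $x^-\in M_C^-$ if and only if $B$ is an IF and $A=\dn B$. These two properties together imply $A\sim_SB$, so (HB) implies (c). Under (c) both properties hold by Lemma \ref{lhull}, which gives (HB).
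\end{proof}

\begin{corollary}\label{cproper}
$(M_C^s,d^s)$ is proper if and only if (HB) holds and $M$ has forward evenly pairing boundary. The same is true with ``backward''.
\end{corollary}

\begin{proof}
Assume properness. A $d^s$-bounded sequence has a $d^s$-Cauchy subsequence, which is both forward and backward Cauchy. This gives (HB). If $x^+\in M_C^+$ and $d(x^+,\cdot)<\infty$, a sequence representing $x^+$ is $d^s$-bounded. It has a $d^s$-Cauchy subsequence, so $x^+\in M_C^s$.

Conversely, let $\{x_n\}\subset M$ be $d^s$-bounded. Along a subsequence, $\Theta_{x_n}\to\Theta_{x^+}<\infty$, and $x^+\in M_C^s$ by even pairing. For every $y\in M$,
\[
2d^s(y,x_n)=\Theta_{x_n}(y,y)\longrightarrow 2d^s(y,x^+).
\]
Taking $y$ close to $x^+$ we obtain $d^s(x_n,x^+)\to0$. As $M$ is dense in $M_C^s$, this space is proper.
\end{proof}

\begin{remark}\label{rold}
Under the hypotheses of (B), $M_C^+=M_C^s$ and its closed forward balls are compact \cite[Prop.~3.28 and proof of Cor.~5.16]{FHS}. So $d^s$ is proper, and (B) is a particular case of Corollary \ref{cproper}.

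The converse fails for $M=\R$ with $F^+=|dy|-\tanh y\,dy$. Here $d^s$ is the Euclidean distance. But $M$ is forward incomplete, so $M_C^+\neq M_C^s$ and $d_Q$ is not a generalized distance. This spacetime is just the Minkowski plane with another slicing. Thus the hypotheses of (B) depend on the splitting of $V$, while (HB) does not.
\end{remark}

The next example is a variation on \cite[Fig.~2]{FHS}. It shows that even pairing is not needed for the double cone structure.

\begin{example}\label{ecyl}
On $M=(\R/2\pi\mathbb Z)\times\R$, with coordinates $(\theta,y)$, consider
\[
F^+=\sqrt{d\theta^2+dy^2}-w(y)\cos\theta\,dy .
\]
Here $w$ is smooth, $0\le w<1$, $w=0$ for $y\le0$, and $w=1-e^{-y}$ for $y\ge1$. This corresponds to $\omega=-w\cos\theta\,dy$ and $g_0=d\theta^2+dy^2-\omega^2$. The sequences $(0,n)$ and $(\pi,n)$ define points $z^+\in M_C^+$ and $z^-\in M_C^-$. We claim that, if $x_n=(\theta_n,y_n)$ with $\theta_n\to\theta$ and $y_n\to\infty$, then
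\begin{equation}\label{ecl}
d(p,x_n)\to d(p,z^+)+1-\cos\theta,\qquad d(x_n,q)\to 1+\cos\theta+d(z^-,q).
\end{equation}
The map $\theta\mapsto\pi-\theta$ reverses $F^+$, so it suffices to prove the first limit. We may assume $\theta\in[0,\pi]$.

For the upper bound, consider the arcs $s\mapsto(s,h+\log\sin s)$, $\epsilon\le s\le\pi-\epsilon$. Their speed is $\sin s+(1-w)\cos^2s/\sin s$, which tends uniformly to $\sin s$ as $h\to\infty$. Using a piece of such an arc and short horizontal segments, we reach $x_n$ from a point $(0,y_n')$, with $y_n'\to\infty$, by a curve of length at most $1-\cos\theta+2\epsilon+o(1)$.

For the lower bound, note that $F^+\ge\epsilon\,dy$ where $\cos\theta\le1-\epsilon$. So, given $R$ and $\eta>0$, for large $n$ an almost minimizing curve from $p$ to $x_n$ contains a point with $y\ge R$ and $|\theta|\le\eta$; this is because the lengths of these curves are bounded. If $R$ is large, the length up to that point is at least $d(p,z^+)-2\eta$. Since $F^+\ge|\sin\theta|\,|d\theta|$, the remaining length is at least $\cos\eta-\cos\theta_n$. This proves \eqref{ecl}.

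Adding the two limits, $\Theta_{x_n}(p,q)\to d(p,z^+)+2+d(z^-,q)$, whatever $\theta$ is. The values $\theta=0,\pi$ show that this function equals both $\Theta_{z^+}$ and $\Theta_{z^-}$. A $d^s$-bounded sequence cannot escape to $y=-\infty$, so (HB) holds. As $2\le\Theta_{z^\pm}<\infty$, neither point lies in $M_C^s$, and the boundaries are not evenly pairing.

Each end of $M$ contributes a single point to $M_G^\pm$, and it is a Busemann point. For the upper end this is \eqref{ecl}, and the lower end is a flat half-cylinder. So $M_B^\pm$ are Hausdorff, and $\oV$ is the quotient of the two cones.
\end{example}

We turn to the boundary alone. If $\oV$ is simple as a point set, let $\hat U\subset\hat\partial V$ and $\check U\subset\check\partial V$ consist of the sets which have a partner, and let $S:\hat U\to\check U$ be the pairing.

\begin{proposition}\label{pbd}
Let $\oV$ be simple as a point set. Then $\partial V$ has the quotient topology of $\hat\partial V\sqcup\check\partial V$ if and only if $\hat U,\check U$ are open and $S$ is a homeomorphism.
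\end{proposition}

\begin{proof}
By the definition of $L$, a subset of $\partial V$ whose preimages under $\hat\iota$ and $\check\iota$ are closed is itself closed. So the topology is the quotient one exactly when $\hat\iota$ and $\check\iota$ are continuous on the boundaries.

For every closed $D\subset\check V$, the set $\{(P,F):F\in D\cup\{\emptyset\}\}$ is closed in $\oV$. Hence $\{F\neq\emptyset\}$ is open and the second projection is continuous on it. If $\hat\iota$ is continuous, it follows that $\hat U$ is open and $S$ is continuous. The dual argument deals with $\check U$ and $S^{-1}$.

Conversely, let $C\subset\partial V$ be closed. Take $P_n\in\hat\iota^{-1}(C)$ with $P_n\to A$, and $P\in\Max(A)$. We must show that $\hat\iota(P)\in C$. If $P\notin\hat U$, then $(P,\emptyset)$ is an $L$-limit of $\hat\iota(P_n)$. If $P\in\hat U$, then $P_n\in\hat U$ eventually and $SP_n$ converges to $SP$ in $\check V$. Pass to a subsequence with $SP_n\to B$ in $\FF$. Lemma \ref{lK} gives $SP\subset B\subset\up A\subset\up P$. Since $SP$ is maximal in $\up P$, it is maximal in $B$, and again $\hat\iota(P)$ is an $L$-limit. So $\hat\iota$ is continuous, and dually so is $\check\iota$.
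\end{proof}

\subsection{Proof of Theorem \ref{tB}}

Item 1 is Proposition \ref{pcone}. Item 2 follows from Theorem \ref{tA} and Proposition \ref{pHB}, and (2A) from Corollary \ref{cproper}. In the static case $d$ is symmetric, so the boundary is evenly pairing and $M_C^s=M_C$ is a complete length space. By the Hopf--Rinow theorem for length spaces \cite[Sect.~2.5]{BBI}, it is proper if and only if it is locally compact. This gives (2B). Both conditions in item 3 include simplicity as a point set, so this item is Proposition \ref{pbd}. The final assertion combines items 1 and 2 with the last part of Theorem \ref{tA}, since cones over Hausdorff spaces are Hausdorff. \qed

\section{The range of Busemann boundaries}\label{s5}

\subsection{Realization by complete Riemannian manifolds}

Let $Y$ be a non-empty countable set, and let $\delta:Y\times Y\to[0,\infty)$ vanish on the diagonal and satisfy the triangle inequality. Define $B(Y)$ as the set of finite functions
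\begin{equation}\label{eu}
u=\lim_n\big(s_n-\delta(\cdot,y_n)\big),\qquad\text{where }\ \delta(y_n,y_{n+1})\le s_{n+1}-s_n ;
\end{equation}
the limit is increasing. For a function $\psi$ on $Y$, let $\Max(\psi)$ be the set of maximal elements of $\{u\in B(Y):u\le\psi\}$. Call $C\subset B(Y)$ closed if it contains $\Max(\psi)$ for every finite pointwise limit $\psi$ of functions in $C$, and put $Y_B=B(Y)/\R$.

If $Y$ is dense in a Finsler manifold $N$ and $\delta$ is its distance, restriction to $Y$ identifies $B^+(N)$ with $B(Y)$. Indeed, the IPs of $\R\times N$ are the increasing unions of pasts of points of $\R\times Y$. By Lemma \ref{lP}(3), $Y_B$ is then homeomorphic to $N_B^+$.

For a complete Riemannian manifold $M$, let $\mathcal B(M)=\hat\partial V\setminus\{i^+\}$ be the set of finite Busemann functions with $\Omega=\infty$. Thus $\partial_BM=\mathcal B(M)/\R$. We shall build $M$ by thickening a graph. Graphs were used to produce non-Busemann horofunctions by Webster and Winchester \cite{WW}.

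\begin{theorem}\label{treal}
Given $(Y,\delta)$ and $k\ge2$, there are a complete connected Riemannian $k$-manifold $M$ and a bijection $b\mapsto u_b$ from $\mathcal B(M)$ onto $B(Y)$, commuting with the addition of constants, with the following property. A sequence $b_j$ has a finite pointwise limit $\phi$ if and only if $u_{b_j}$ has a finite pointwise limit $\psi$, and then $\Max(\phi)$ is mapped onto $\Max(\psi)$. In particular, the bijection is a homeomorphism and $\partial_BM\cong Y_B$.
\end{theorem}

\begin{proof}
\emph{Step 1: the manifold.} Exhaust $Y$ by non-empty finite sets $Y_1\subset Y_2\subset\cdots$. Put
\[
\ell_n=1+\max_{Y_{n+1}\times Y_{n+1}}\delta,\qquad r_n=\ell_1+\dots+\ell_{n-1},\qquad\epsilon_n=2^{1-n}.
\]
Let $\Gamma$ be the graph with vertices $(n,y)$, $y\in Y_n$, and an undirected edge of length $\ell_n+\delta(y,y')$ between each $(n,y)$ and each $(n+1,y')$.

For $n<m$, the distance between $(n,y)$ and $(m,y')$ is $r_m-r_n+\delta(y,y')$. The path through $(n+1,y),\dots,(m-1,y)$ has this length. No path is shorter, because the function $(j,z)\mapsto r_j-\delta(z,y')$ increases from $(j,z)$ to $(j+1,z')$ by an amount between $\ell_j-\delta(z',z)\ge0$ and the length $\ell_j+\delta(z,z')$ of the edge.

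Replace each vertex $(n,y)$ by a $k$-sphere with one hole for each incident edge. Call it $W_{n,y}$, and give it a metric of diameter at most $2^{-n}$ which is a product near its round boundary spheres. Replace each edge by a cylinder of the same length, with a metric $ds^2+\rho(s)^2g_{S^{k-1}}$ matching at both ends. The resulting manifold $M$ has a proper, length non-increasing projection onto $\Gamma$, so it is complete. For $x\in W_{n,y}$, $x'\in W_{m,y'}$ and $n<m$,
\begin{equation}\label{edist}
0\le d(x,x')-\big(r_m-r_n+\delta(y,y')\big)\le\epsilon_n .
\end{equation}
Write $W_n=\bigcup_{y\in Y_n}W_{n,y}$. For large $n$, this compact set separates any given point from infinity.

\emph{Step 2: the correspondence.} Let $b=b_c\in\mathcal B(M)$. As $d(x,c(t))\ge t-b(x)\to\infty$, the curve meets $W_n$ for all large $n$. Let $t_n$ be the first such time, say $c(t_n)\in W_{n,y_n}$, and put $s_n=t_n-r_n$. By \eqref{edist}, $s_{n+1}-s_n\ge\delta(y_n,y_{n+1})$. Define $u$ by \eqref{eu}. Since $b(x)=\lim_m(t_m-d(x,c(t_m)))$, inequality \eqref{edist} gives
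\begin{equation}\label{etr}
|b(x)-r_n-u(y)|\le\epsilon_n\qquad\text{for all } x\in W_{n,y}.
\end{equation}
So $u$ is finite and depends only on $b$. We call it $u_b$.

Conversely, let $u$ be given by \eqref{eu}. Repeating terms, we may assume that $y_n\in Y_n$ for large $n$. Choose $x_n\in W_{n,y_n}$ and put $t_n=r_n+s_n-4\epsilon_n$. Then $d(x_n,x_{n+1})<t_{n+1}-t_n$, so some curve of speed less than $1$ has $c(t_n)=x_n$. Its Busemann function satisfies \eqref{etr}. Thus $b\mapsto u_b$ is onto.

\emph{Step 3: recovering $b$ from $u_b$.} Fix $x$, and let $W_n$ separate $x$ from infinity. For large $t$, a minimizing geodesic from $x$ to $c(t)$ meets $W_n$. Together with the Lipschitz property of $b$, this gives $b(x)=\max_{z\in W_n}(b(z)-d(x,z))$. By \eqref{etr},
\begin{equation}\label{erec}
\Big|\,b(x)-\max_{y\in Y_n}\big(r_n+u_b(y)-d(x,W_{n,y})\big)\Big|\le\epsilon_n .
\end{equation}
The errors in \eqref{etr} and \eqref{erec} tend to zero uniformly in $b$. Therefore $b\mapsto u_b$ is an order isomorphism, and $b_j$ has a finite limit $\phi$ if and only if $u_{b_j}$ has a finite limit $\psi$. The two inequalities pass to $\phi$ and $\psi$, so $b\le\phi$ if and only if $u_b\le\psi$.

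Finally, $\Max(\phi)\subset\mathcal B(M)$ because $\hat\partial V$ is closed. Also, an element of $\mathcal B(M)$ is unbounded above, so it is not below any function $t-d(\cdot,x)$. Hence $\Max(\phi)$ is the set of maximal elements of $\{b\in\mathcal B(M):b\le\phi\}$, which corresponds to $\Max(\psi)$.
\end{proof}

\subsection{Boundaries associated to ordered sets}

Let $Y$ be a countable partially ordered set with a least element $\bot$. Put $\delta(y,y')=0$ if $y\le y'$, and $\delta(y,y')=1$ otherwise. An \emph{ideal} is a non-empty directed lower set. Let $\II$ be the set of ideals, and let $\chi_A$ denote the indicator function of $A\subset Y$.

\begin{lemma}\label{lposet}
$B(Y)$ consists of the functions $s-1+\chi_I$ with $s\in\R$, $I\in\II$. Their finite pointwise limits have the form $s-1+\chi_A$, where $A\ni\bot$ is a lower set, and
\[
\Max(s-1+\chi_A)=\{s-1+\chi_I:\ I\text{ is a maximal ideal contained in }A\}.
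\]
So the slice $\II\equiv\{s=0\}$ is closed in $B(Y)$ and projects homeomorphically onto $Y_B$.
\end{lemma}

\begin{proof}
In \eqref{eu}, finiteness forces $s_n$ to increase to some $s\in\R$. Then $y_n\le y_{n+1}$ eventually, and $u=s-1+\chi_I$, where $I$ is the ideal generated by the tail. Every ideal arises in this way, as $Y$ is countable. Since $s=u(\bot)$, the limits are as stated.

If $s'-1+\chi_I\le s-1+\chi_A$, then $s'\le s$, and either $I\subset A$ or $s'\le s-1$. In the first case the function is below $s-1+\chi_I$, and in the second it is strictly below $s-1+\chi_{\{\bot\}}$. This gives the formula for $\Max$. It follows that $C\subset\II$ is closed if and only if $C+\R$ is.
\end{proof}

For $S\subset\II$, let $S^*$ be the set of maximal ideals in the pointwise limits of sequences in $S$. Under Theorem \ref{treal}, this is the union of the sets $\hat L(\tau)$ over all sequences $\tau$ in $S$.

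The following construction places a prescribed countable space inside $\II$. In a partially ordered set $X$, we say that $x'$ \emph{covers} $x$ if $x<x'$ and no element lies strictly between them. Given a countable $X$ with a least element, order $Y=X\times\{0,1\}$ by
\[
(x,i)\le(x',j)\iff x\le x',\ \text{ and either } i\le j\text{ or } x<w<x'\text{ for some } w\in X .
\]
This is a partial order with a least element. We regard $X$ as a subset of $\II$, identifying $x$ with the ideal generated by $(x,0)$.

\begin{lemma}\label{lcover}
For every $S\subset\II$,
\[
S^*\cap X=(S\cap X)\ \cup\ \{x\in X:\ \text{infinitely many covers of $x$ lie in $S$}\}.
\]
\end{lemma}

\begin{proof}
Suppose that an ideal $I$ contains $(x,0)$ but not $(x,1)$. Its elements above $(x,0)$ are of the form $(x',0)$, where $x'=x$ or $x'$ covers $x$. As $I$ is directed, $I$ is $x$ or a cover of $x$.

Now let $x$ be a maximal ideal in $A=\lim I_n$, with $I_n\in S$. Then $(x,0)\in A$ and $(x,1)\notin A$. The same holds for $I_n$ with $n$ large, so $I_n$ is $x$ or a cover of $x$. If the sequence takes finitely many values, $A$ is one of them, and $x=A\in S$. Otherwise infinitely many covers of $x$ lie in $S$.

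Conversely, $S\subset S^*$. Let $x_n\in S$ be distinct covers of $x$ which, after passing to a subsequence, converge to $A$. Then $(x,0)\in A$. If $(w,j)\in A$ is above $(x,0)$, then $x\le w\le x_n$ for all large $n$, so $w=x$. Also $j=0$, since $(x,1)\not\le(x_n,0)$. Thus $(x,0)$ is a maximal element of $A$, and it generates a maximal ideal.
\end{proof}

\subsection{Proof of Theorem \ref{tC}}

Item 1 is Proposition \ref{pcomp} and its dual. Item 2 is Theorem \ref{treal} applied to a countable dense subset of $N$.

For item 3 we adapt the sequential space of Arhangel'skii and Franklin \cite{ArF}. Let $T$ be the tree of finite sequences of natural numbers, ordered by extension. Form $X$ by adding, for each non-empty finite antichain $a\subset T$, a new maximal element $\hat a$ lying above the members of $a$ and their predecessors. The covers of $s\in T$ are its children and the elements $\hat a$ with $s\in a$. Let $Y=X\times\{0,1\}$ as above, and let $M$ be given by Theorem \ref{treal}. Then $\II$ is a subspace of $B(M)$ homeomorphic to $\partial_BM$.

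\smallskip
\emph{Failure of first countability.} Let $E\subset T$ be the set of sequences of length two. By Lemma \ref{lcover}, applied twice, the root of $T$ lies in the closure of $E$. The same lemma shows that $C\cup(\II\setminus X)$ is closed whenever $C\subset X$ contains every element with infinitely many covers in $C$.

Any sequence in $E$ has a subsequence whose terms have either a common parent or pairwise distinct parents. In the first case let $C$ consist of that parent and its children. In the second let $C$ be the range of the subsequence. Either way, $C\cup(\II\setminus X)$ is a closed set which contains the subsequence and misses the root. So no sequence in $E$ converges to the root, and $\II$ is not first countable. Neither are $\partial_BM$, $M_B$ and $B(M)$.

\smallskip
\emph{The order of $\hat L$.} Following \cite[Sect.~2.2]{FHS2}, put $\hat L^1=\hat L$, and let $\hat L^\gamma(\sigma)$ be the set of $\hat L$-limits of sequences in $\bigcup_{\beta<\gamma}\hat L^\beta(\sigma)$. All these points are topological limits of $\sigma$, because the limits of a sequence form a closed set.

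Define subtrees $T_\alpha\subset T$ for countable $\alpha$. The tree $T_0$ is the root alone. For $\alpha>0$, attach a copy of $T_{\alpha_n}$ at the $n$-th child of the root. Here $\alpha_n=\beta$ if $\alpha=\beta+1$, and $\alpha_n$ increases strictly to $\alpha$ if $\alpha$ is a limit ordinal.

Fix $\alpha\ge1$ and enumerate the leaves of $T_\alpha$. Let $a_n$ be the set of the first $n$ leaves, and let $\sigma=\{\hat a_n\}$. Every element of $Y$ is eventually inside or eventually outside the ideals $\hat a_n$, so $\sigma$ converges pointwise. By the proof of Lemma \ref{lcover}, $\hat L(\sigma)\cap X$ is the set of leaves of $T_\alpha$.

By that lemma, $\hat L^\gamma(\sigma)\cap X\subset T_\alpha$ for all $\gamma$, and a node which is not a leaf belongs to $\hat L^\gamma(\sigma)$ exactly when infinitely many of its children belong to earlier iterates. By induction on $\rho$, a node at which a copy of $T_\rho$ is attached appears for the first time in $\hat L^{1+\rho}(\sigma)$. Thus the root is a limit of $\sigma$ which lies in no $\hat L^\gamma(\sigma)$ with $\gamma<1+\alpha$. As $\alpha$ is arbitrary, the proof is complete. \qed

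\begin{remark}
A \emph{separating} chr.\ topology, in the sense of \cite[Def.~5.31]{FHS}, is second countable and has a limit operator of first order \cite[Prop.~5.32]{FHS}. So the topology of our example is not separating, and both possibilities raised in \cite[Rem.~5.33]{FHS} do occur. The manifold has infinite topological type. We do not know whether the same can happen for a complete metric on the plane.
\end{remark}

\begin{remark}
Item 1 of Theorem \ref{tB} refers to the canonical maps, and this cannot be omitted. In the last example $\partial_BM$ is not Hausdorff, yet $b\mapsto(u_b(\bot),[b])$ is a homeomorphism of $\hat\partial V$ onto the cone over $\partial_BM$.

Indeed, by Lemma \ref{lposet}, closed subsets of the product $\R\times\II$ are closed in $B(Y)$. Conversely, let $U\subset B(Y)$ be open and let $J$ be a compact interval. The same lemma shows that $\{I:J\times\{I\}\subset U\}$ is open in $\II$, so $U$ is open in the product. Finally, the sets $\{s>k\}$ form a neighborhood basis at $i^+$, and also at the apex by Proposition \ref{pcomp}.
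\end{remark}

\end{document}
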